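\documentclass[12pt,english,a4paper]{smfart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\afont}{\mathbf{A}}
\newcommand{\at}{\widetilde{\mathbf{A}}}
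\newcommand{\et}{\widetilde{\mathbf{E}}}
\newcommand{\dfont}{\mathrm{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ubar}{\overline{u}}
\newcommand{\vbar}{\overline{v}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\tbf}{\mathbf{t}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}

\title[Poles of Lubin-Tate $(\varphi,\Gamma)$-modules]{Poles of Lubin-Tate $(\varphi,\Gamma)$-modules \\ and the Sen operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11F; 11S; 12H; 14L}
\keywords{$(\varphi,\Gamma)$-module; Lubin-Tate group; overconvergence; Sen operator; logarithmic decay}

\begin{document}

\begin{abstract}
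Let $F$ be an extension of $\mathbf{Q}_p$ of degree $d$ and let $K$ be a finite extension of $F$. Berger proved that the Lubin-Tate $(\varphi,\Gamma)$-module of an $F$-analytic representation of $G_K$ is overconvergent. For most other representations, it is not.

We determine what happens for an arbitrary representation $T$. In a suitable basis, its $(\varphi,\Gamma)$-module has poles of order at most $\lambda(T) p^{dn} + Cn$ modulo $p^n$, and in no basis can $\lambda(T)$ be replaced by a smaller number. The number $\lambda(T)$ is given by a formula in terms of the Sen operator of $T$, and $C$ depends only on $T/12pT$.

The $F$-analytic case is Berger's theorem, with a uniform radius of convergence. It also follows that poles of order $o(p^{dn})$ force overconvergence, and that all representations of $G_K$ are classified by one variable $(\varphi,\Gamma)$-modules with logarithmic decay.
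\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F$ be an extension of $\Qp$ of degree $d$, with uniformizer $\pi$ and residue field of cardinality $q=p^h$, and let $K$ be a finite extension of $F$. The torsion points of a Lubin-Tate group attached to $\pi$ generate an extension $K_\infty/K$, with Galois group $\Gamma_K$. By \cite{F90} and \cite{KR09}, giving an $\OO_F$-representation $T$ of $G_K$ (always assumed to be free of finite rank) amounts to giving an \'etale $(\phi_q,\Gamma_K)$-module $\dfont(T)$ over a ring $\afont_K$ of Laurent series in one variable. In order to apply $p$-adic analysis to $\dfont(T)$, one would like it to be overconvergent.

If $F=\Qp$, this is always so by the theorem of Cherbonnier and Colmez \cite{CC98}. If $F \neq \Qp$, Fourquaux and Xie \cite{FX13} found counterexamples. Berger proved (theorem C of \cite{Ber16}) that $\dfont(T)$ is overconvergent if $T$ is $F$-analytic, the crystalline case being due to Kisin and Ren \cite{KR09}. Berger and Fourquaux \cite{BF17} then showed that every overconvergent representation is a quotient of the tensor product of an $F$-analytic representation and a representation of $\Gamma_K$. The remaining representations have been treated by changing the ring of coefficients to a ring of locally analytic vectors, in $d$ variables (theorem A of \cite{Ber16}, and \cite{Por}).

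In this article we keep the one variable ring, drop all assumptions on $T$, and compute how far $\dfont(T)$ is from being overconvergent. If $x \in \afont_K$, let $w_n(x)$ be the order of the pole of $x$ modulo $p^n$ (see \S \ref{rings}), so that $x$ is overconvergent if and only if $w_n(x)=\O(n)$.

Let $V=T[1/p]$. Its Sen operator \cite{Sen80} is an element $\Theta$ of $\End_F(V) \otimes_{\Qp} \Cp$, with one component $\Theta_\tau$ for each embedding $\tau$ of $F$. Let $\Theta^*$ be obtained by replacing $\Theta_{\Id}$ with $0$, so that $V$ is $F$-analytic if and only if $\Theta^*=0$. In definition \ref{deflam}, we attach to $\Theta^*$ a real number $\lambda(T) \geq 0$. Up to factors bounded above and below in terms of $F$ and $\pi$, it is
\[ \mathrm{dist}\left(\Theta^*, \End_F(V) \otimes_{\Qp} F\right)^d, \]
the distance being measured with the lattice $T$. Our main result is the following. In it, $C$ depends only on $F$, $\pi$, $K$ and the extension of $K$ cut out by $T/12pT$.

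\begin{enonce*}{Theorem A}
Let $T$ be an $\OO_F$-representation of $G_K$.
\begin{enumerate}
\item There is a basis of $\dfont(T)$ in which, for all $n \geq 1$ and all $g \in \Gamma_K$,
\[ w_n(\Mat(\phi_q)^{\pm 1}) \leq \lambda(T) p^{dn} + Cn \quad\text{and}\quad w_n(\Mat(g)) \leq q^{-1}\lambda(T) p^{dn} + Cn. \]
\item In every basis of $\dfont(T)$, we have $\limsup_n p^{-dn} w_n(\Mat(\phi_q)) \geq \lambda(T)$.
\end{enumerate}
\end{enonce*}

The formula for $\lambda(T)$ is simplest when $F/\Qp$ is unramified, with Frobenius $\sigma$. Let $\delta_i$ be the distance from the matrix of $\Theta_{\sigma^i}$, in a basis of $T$, to the set of matrices with entries in $F$. Define $\beta$ by requiring that $\beta(0)=0$, that $\beta(|\pi|^j)=q^{-j}$ for $j \in \ZZ$, and that $x \mapsto \beta(|\pi|^x)$ be affine on each interval $[j;j+1]$. Then
\[ \lambda(T) = \max_{1 \leq i \leq h-1} p^{-i} \beta(\delta_i). \]
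For example, if $p \neq 2$, $F=\mathbf{Q}_{p^2}$ and $T$ comes from the Tate curve $\mathbf{G}_m/p^{\ZZ}$, then $\lambda(T)=p(p+2)$. If $F$ is ramified, the formula has the same shape, and the distances are measured using a canonical lattice that depends only on $F$ and $\pi$.

Theorem A has a version that involves no basis and is two-sided for each $n$. Let $\hgt_n(T)$ be the order of the poles needed to recover $T/p^n$ from the integral elements of $\dfont(T)/p^n$ (definition \ref{defht}).

\begin{enonce*}{Theorem B}
We have $|\hgt_n(T) - q^{-1} \lambda(T) p^{dn}| \leq Cn$ for all $n \geq 1$.
\end{enonce*}

If $T$ is $F$-analytic, then $\lambda(T)=0$, and theorem A is Berger's theorem together with a uniform radius of convergence. More generally, there is a gap between linear growth and growth like $p^{dn}$.

\begin{enonce*}{Theorem C}
The following are equivalent:
\begin{enumerate}
\item $\dfont(T)$ is overconvergent;
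\item $\dfont(T)$ has a basis in which $w_n(\Mat(\phi_q)) = o(p^{dn})$;
\item $\Theta^*$ belongs to $\End_F(V) \otimes_{\Qp} F$.
\end{enumerate}
When they hold, $\dfont(T)$ is defined on an annulus that depends only on $F$, $\pi$, $K$ and the rank of $T$.
\end{enonce*}

The equivalence of (1) and (3) is essentially a reformulation of \cite{Ber16} and \cite{BF17}. The new parts are (2) and the uniformity; for uniformity in the cyclotomic case, see \cite{BC08} and \cite{Gao}.

Finally, let $\afont_K^{\log}$ be the ring of $x \in \afont_K$ such that $w_n(x) = \O(p^{dn})$. If $K=F$, it consists of the series $\sum_{k \in \ZZ} a_k u^k$ with $a_k \in \OO_F$ and $|a_{-k}| = \O(k^{-1/d})$ as $k \to +\infty$.

\begin{enonce*}{Theorem D}
The category of all $\OO_F$-representations of $G_K$ is equivalent to the category of free \'etale $(\phi_q,\Gamma_K)$-modules over $\afont_K^{\log}$. If $F \neq \Qp$, not every $\dfont(T)$ descends to the subring defined by $w_n(x)=o(p^{dn})$.
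\end{enonce*}

Series with logarithmic decay were introduced by Dwork and Sperber \cite{DS91}. Kramer-Miller \cite{KM} related the decay of a unit-root $(\phi,\nabla)$-module to the growth of its ramification breaks, and this is the closest analogue of theorem D that we know of. The number $\lambda(T)$ is not a ramification invariant of that kind: it vanishes for $F$-analytic representations, which may be infinitely ramified over $K_\infty$.

The proof goes as follows. Fontaine's perfect ring $\at_K$ is a torsor over $\afont_K$ under the Tate module of the Lubin-Tate group, seen as a group scheme. The poles of $\dfont(T)$ are those of the corresponding descent datum. We compare this datum with the parallel transport along the connection of the cyclotomic $(\phi,\Gamma)$-module of $T$. The residues of this connection are given by $\Theta$. Rational residues can be removed, and what remains of them produces the main term.

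The idea of integrating the connection in the directions $\tau \neq \Id$ is Berger's (\S\S 6 and 10 of \cite{Ber16}). Universal covers of formal groups and their periods are studied in \cite{SW13} and \cite{FF18}. For other towers, overconvergence was proved by bounding heights modulo $p^n$ in \cite{GL20}, and by using prismatic crystals in \cite{DL}. We rely on the theorem of Cherbonnier and Colmez, in the uniform form given in \cite{BC08}. We use neither Berger's theorem nor slope filtrations.

\subsection*{Structure of the article} Section \ref{rings} sets up the rings and the functions $w_n$. In section \ref{transl}, we construct the translation maps and compute their effect on periods. Section \ref{ltmod} reduces the theorems to an estimate for the descent datum. In section \ref{sen}, we define $\lambda(T)$ and show that it governs the poles of an explicit series. Section \ref{cyclo} collects what we need about cyclotomic $(\phi,\Gamma)$-modules, and section \ref{transp} is the study of the parallel transport. Theorems A, B, C and D are proved in section \ref{final}.

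\section{Rings of $p$-adic periods}
\label{rings}

Let $e$ be the ramification index of $F$, let $k_F$ be its residue field, and let $F_0=W(k_F)[1/p]$, with Frobenius $\sigma$. We take $|p|=1/p$, so that $|\pi|^d=1/q$. Let $\oplus$ be the Lubin-Tate group law with $[\pi](x)=x^q+\pi x$. Its logarithm is
\[ \log_{\LT}(x) = x \prod_{k \geq 0} \left(1+[\pi^k](x)^{q-1}/\pi\right). \]

The facts in the next two paragraphs can be found in \S\S 8--9 of \cite{Col02}, in \S 3 of \cite{Ber16} and in \cite{FF18}. Let $\et$ be the tilt of $\Cp$, let $W_F(\cdot) = \OO_F \otimes_{\OO_{F_0}} W(\cdot)$, and let $\at=W_F(\et)$ and $\at^+=W_F(\et^+)$. Let $\phi$ be the Frobenius of $W(\cdot)$ and $\phi_q=\Id \otimes \phi^h$. A topologically nilpotent element $x$ of a complete perfect $k_F$-algebra has a unique lift $\{x\}$ to $W_F(\cdot)$ such that $\phi_q\{x\}=[\pi]\{x\}$. The map $\{\cdot\}$ commutes with $\oplus$ and with $[a]$ for $a \in \OO_F$. A generator of the Tate module gives $\ubar \in \et^+$, and we set $u=\{\ubar\}$. Then $\theta(\phi_q^{-1}(u))$ is a nonzero $\pi$-torsion point. Choose $\tilde\pi \in \et^+$ with $\theta([\tilde\pi])=\pi$. We normalize the valuation of $\et$ by $\val(\ubar)=1$, so that $\val(\tilde\pi)=(q-1)/q$. The kernel of $\theta$ on $\at^+$ is generated by $\xi=\pi-[\tilde\pi]$, and also by $u/\phi_q^{-1}(u)$. The element $t_\pi=\log_{\LT}(u)$ satisfies $\phi_q(t_\pi)=\pi t_\pi$. Its zeros are those of the $\phi_q^k(\xi)$ for $k \in \ZZ$, and they are simple.

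Let $\breve F$ be the completion of the maximal unramified extension of $F$. Let $E_0$ be $F$ or $\breve F$, and let $E \subset \Cp$ be a finite extension of $E_0$. Let $H_E \subset G_F$ be the subgroup that fixes $E$ and the torsion points, and let $\at_E=\at^{H_E}$ and $\at_E^+=\at_E \cap \at^+$. The ring $\afont_{E_0}$ is the $p$-adic completion of $\OO_{E_0}\dpar{u}$, and $\afont_E \subset \at_E$ is the finite \'etale extension of $\afont_{E_0}$ given by the field of norms. We have $\at_E=\afont_E \otimes_{\afont_{E_0}} \at_{E_0}$. The ring $\afont_E$ has a basis over $\afont_{E_0}$ which is overconvergent, as is its dual basis for the trace form. Let $\afont$ be the $p$-adic completion of the union of the $\afont_E$ for $E/F$ finite.

We need these rings with coefficients. Let $\Lambda$ be a torsion-free and $p$-adically complete $\OO_{F_0}$-algebra, possibly noncommutative, and let $\{s_j\}$ be an orthonormal basis of $\Lambda$ over $\OO_{F_0}$. Let $\calA(\Lambda)$ be the completed tensor product over $\OO_{F_0}$ of $W(\et)$, with its weak topology, and $\Lambda$. Its elements are the sums
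\[ x=\sum_{k \geq 0} \sum_j p^k [x_{k,j}] s_j, \]
where $x_{k,j} \in \et$ tends to $0$ for each fixed $k$. Let $\calA^+(\Lambda)$ be the subring where all the $x_{k,j}$ are in $\et^+$. For example, $\calA(\M_N(\OO_F))=\M_N(\at)$. We extend $\phi^h$ to a $\Lambda$-linear map $\phi_q$, and we omit $\Lambda$ when it is clear from the context. For $n \geq 1$, let
\[ w_n(x) = \max_{k<n} \max_j \, (-\val(x_{k,j})) \in \mathbf{R} \cup \{-\infty\}. \]
We have $w_n(x) \leq \val(y)$ if and only if $[y]x \in \calA^+ + p^n \calA$, so that $w_n$ does not depend on the basis. The $w_n$ are ultrametric and nondecreasing in $n$, they define the weak topology, and
\begin{equation}\label{prod}
w_n(\phi_q(x))=q w_n(x), \qquad w_n(xy) \leq \max_{i+j=n+1} (w_i(x)+w_j(y)) \leq w_n(x)+w_n(y).
\end{equation}
Since $u/[\ubar] \in 1+(\pi/[\ubar])\at^+$, we have $w_n((u/[\ubar])^k) \leq en$ for all $k \in \ZZ$. In particular, if $x \in \afont_F$, then $w_n(x)$ differs by at most $en$ from the order of the pole of the Laurent series $x \bmod p^n$.

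\begin{lemm}\label{growth}
Given $C_0>0$, there exists $C_1$, depending only on $C_0$ and $F$, with the following property. Take $0 \leq \mu \leq C_0$ and $x,y \in \calA(\Lambda)$ such that $w_n(x),w_n(y) \leq \mu p^{dn}+C_0n$ for all $n$.
\begin{enumerate}
\item We have $w_n(xy) \leq \mu p^{dn}+C_1n$ for all $n$.
\item If $x \in \GL_N(\at)$ and the entries of $x^{-1} \bmod \pi$ have valuation $\geq -C_0$, then $w_n(x^{-1}) \leq \mu p^{dn}+C_1n$ for all $n$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $i+j=n+1$, then $p^{di}+p^{dj} \leq p^{dn}+p^d$, which gives (1). For (2), let $x_0$ be the sum of the terms of $x$ with $k=0$, and let $[\overline{x}]$ be the entrywise Teichm\"uller lift of $x \bmod \pi$. We can write $x_0=[\overline{x}](1+\pi x_1)$, with $w_n(x_1)$ bounded independently of $n$. The geometric series gives $w_n(x_0^{-1}) \leq C_2n$. The matrix $x_0^{-1}x-1$ is therefore divisible by $p$ and satisfies $w_n(\cdot) \leq \mu p^{dn}+C_3(n-1)$. These two conditions are preserved by products, because only the terms with $2 \leq i,j \leq n-1$ contribute to \eqref{prod}. A second geometric series gives the result.
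\end{proof}

If $x \neq 0$, let $\ord(x)=\limsup_n p^{-dn} w_n(x) \in [0;+\infty]$, and let $\ord(0)=0$. By the lemma, $\ord(xy) \leq \max(\ord(x),\ord(y))$, and $\ord(x^{-1})=\ord(x)$ if $x \in \GL_N(\at)$.

For $r>0$, let $\calA^r$ be the ring of $x \in \calA$ such that $w_n(x)/r-n \to -\infty$. It is complete for the submultiplicative norm given by
\[ \log_p |x|_r = \max_{k,j} \, (-k-\val(x_{k,j})/r) = \max_n \, (w_n(x)/r-n+1). \]
If $I=[r;s]$, let $\calB^I$ be the completion of $\calA^r[1/p]$ for $|\cdot|_I=\max(|\cdot|_r,|\cdot|_s)$, and write $\calB^r$ for $\calB^{[r;r]}$. Up to the normalization of $I$, the ring $\calB^I(\OO_F)$ is the ring $\widetilde{\mathbf{B}}^I$ of \cite{Ber16}. The ring $\calA^r$ is closed in $\calB^I$, and the maps $\calB^I \to \calB^r \times \calB^s$ and $\phi_q : \calB^r \to \calB^{qr}$ are isometric. We say that an element of $\calB^I$ is \emph{positive} if it lies in the closure of $\calA^+[1/p]$. Item (1) below is the usual Birkhoff factorization (compare \S 6 of \cite{Ked04}).

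\begin{lemm}\label{birk}
Take $0 \leq \epsilon<1$.
\begin{enumerate}
\item If $X \in \calB^I$ and $|X-1|_I \leq \epsilon$, then $X=X^+X^-$ with $X^+$ positive, $X^- \in \calA^r$ and $|X^\pm-1|_I \leq \epsilon$.
\item If $x \in \calA^s$ is the sum in $\calB^s$ of a positive element and an element of norm $\leq \epsilon$, then $x=x^++x^-$ with $x^+ \in \calA^+$, $x^- \in p\calA^s$ and $|x^-|_s \leq \epsilon$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $y \in \calA^r[1/p]$, let $y^-$ be the sum of the terms of $y$ with $\val(y_{k,j})<0$. Then $y^+=y-y^-$ is in $\calA^+[1/p]$ and $|y^\pm|_I \leq |y|_I$. If $|y|_I<1$, then $y^- \in p\calA^r$. By summing a series, we can therefore write $X-1=y^++y^-$ with $y^+$ positive, $y^- \in \calA^r$ and $|y^\pm|_I \leq \epsilon$. The element $(1+y^+)^{-1}X(1+y^-)^{-1}$ is within $\epsilon^2$ of $1$, and (1) follows by iteration.

In (2), suppose first that $\epsilon>0$. Choose $y \in \calA^+[1/p]$ with $|x-y|_s \leq \epsilon$ and take $x^-=(x-y)^-$. Then $x-x^- \in \calA^+[1/p] \cap \calA=\calA^+$. The case $\epsilon=0$ follows since $\calA^+$ is closed.
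\end{proof}

\section{Translation by the Tate module}
\label{transl}

Let $J=\ZZ[1/p] \cap [0;1[$. Reducing modulo $(\pi,u)$ shows that $\{[\ubar^j]\}_{j \in J}$ is a topological basis of $\at_{E_0}^+$ over $\OO_{E_0}\dcroc{u}$. Every $x \in \at_E$ can therefore be written in a unique way as
\[ x=\sum_{j \in J} \pr_j(x) [\ubar^j], \]
where $\pr_j(x) \in \afont_E$ tends weakly to $0$. The maps $\pr_j$ are compatible with enlarging $E$.

Let $k_F\dcroc{\vbar^{1/p^\infty}}$ be a second copy of $\et_F^+=k_F\dcroc{\ubar^{1/p^\infty}}$, let $v=\{\vbar\}$, and let
\[ S=W_F(k_F\dcroc{\vbar^{1/p^\infty}})/v. \]
This is the ring of functions on the Tate module. It is a local ring, and $\{[\vbar^j]\}_{j \in J}$ is an orthonormal basis of $S$ over $\OO_F$. Apply $W_F(\cdot)$ to the map $\ubar \mapsto \ubar \oplus \vbar$ and reduce modulo $v$. We get a continuous ring homomorphism $\Delta : \at_F^+ \to \calA^+(S)$. It is $\OO_F\dcroc{u}$-linear, since $\{\ubar \oplus \vbar\}=u \oplus v$. Let $b_j=\Delta([\ubar^j])$. We extend $\Delta$ to an $\afont_E$-algebra homomorphism $\at_E \to \calA(S)$ by
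\[ \Delta(x)=\sum_{j \in J} \pr_j(x) b_j, \]
and then to the $p$-adic completion of the union of all the $\at_E$. The map $\Delta$ is the identity on $\afont$. For $m \geq 0$, let $\Delta_m=\phi_q^{-m} \circ \Delta \circ \phi_q^m$, so that
\[ \Delta_m \circ \phi_q=\phi_q \circ \Delta_{m+1}. \]

\begin{lemm}\label{orth}
If $a_j \in \at$ tends weakly to $0$, then $w_n(\sum_j a_jb_j)=\max_j w_n(a_j)$.
\end{lemm}

\begin{proof}
The image of $b_j$ modulo $\pi$ is $(\ubar \oplus \vbar)^j$. For $j \in J \cap q^{-k}\ZZ$, these elements lie in $\et^+[\vbar^{1/q^k}]/\vbar$ and reduce to the $\vbar^j$ modulo the maximal ideal of $\et^+$. They are thus a basis of that $\et^+$-module. Letting $k$ grow, we see that the $b_j$ are a basis of $\calA^+(S)/(\pi,[\ubar])$ over $\et^+/\ubar$, and hence a topological basis of $\calA^+(S)$ over $\at^+$.
\end{proof}

\begin{prop}\label{deltacont}
There exists $C_E>0$ such that the following hold.
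\begin{enumerate}
\item If $x \in \at_E$, then $w_n(\Delta_m(x)) \leq \max_{i \leq n} (w_i(x)+C_E(n+1-i))$ for all $m$ and $n$, and $\Delta_m(x) \to x$ weakly as $m \to +\infty$.
\item If $I=[r;s]$ with $r>C_E$, then $\Delta_m$ maps $\at_E \cap \calA^r$ to $\calA^r(S)$, and extends by continuity to the closure of $(\at_E \cap \calA^r)[1/p]$ in $\calB^I$. If $x$ is in this closure, then $\Delta_m(x) \to x$ in $\calB^I(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{prod}, it is enough to prove the inequality for $m=0$. By expanding $x$ in powers of $p$, it is enough to show that $w_n(\Delta(x)) \leq k+\O(n)$ if $x \in [\ubar]^{-k}\at_E^+$ with $k \in \ZZ$. Let $\{y_i\}$ and $\{y_i^*\}$ be overconvergent dual bases of $\afont_E$ over $\afont_{E_0}$. We have $u^kx=\sum_i \Tr(u^kxy_i^*)y_i$, and $w_n(\Tr(u^kxy_i^*)) \leq \O(n)$. After multiplication by $u^{\O(n)}$, these traces lie in $\at_{E_0}^+$ modulo $p^n$. The inequality follows, since $\Delta$ is $\afont_E$-linear and maps $\at_{E_0}^+$ to $\calA^+(S)$.

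The $\Delta_m$ are thus equicontinuous for the weak topology. The map $\Delta_m$ is the identity on $\phi_q^{-m}(\afont_E)$, and the increasing union of these rings is dense in $\at_E$. This proves (1).

If $r>C_E$, the inequality shows that $\Delta_m$ preserves $\calA^r$ and that $|\Delta_m(x)|_I \leq p|x|_I$. It remains to check the convergence on the dense set of those $x$ for which $\sup_n w_n(x)$ is finite. For such an $x$, we have $w_n(\Delta_m(x)-x) \leq \O(1)+C_En$, and the left side tends to $-\infty$ for each $n$. Hence $|\Delta_m(x)-x|_I \to 0$.
\end{proof}

We now compute the effect of $\Delta_m$ on the periods attached to all the embeddings of $F$. Let $F'$ be a second copy of $F$, with ring of integers $\OO'$. We denote by $\pi'$, $u'$ and so on the copies of $\pi$, $u$ in $\calA(\OO')$. Tensor products with $F'$ or $\OO'$ are over $\Qp$ or $\Zp$, and from now on $\Tr$ and $\Nm$ denote the trace and norm of $F'/\Qp$, after extension of scalars. For $0 \leq i \leq h-1$, let $\ebf_i \in \OO_{F_0} \otimes \OO'$ be the idempotent of the factor on which $a \otimes 1=1 \otimes \sigma^i(a)$ for $a \in \OO_{F_0}$. Let $\ebf$ be the idempotent that generates the kernel of the multiplication map $F \otimes F' \to F$. Define
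\[ \iota_i : \calA(\OO') \to \calA(\OO_F \otimes \OO'), \qquad x \otimes b \mapsto \phi^{-i}(x) (1 \otimes b) \ebf_i, \]
and likewise for the completions. Let
\[ \ubf=\sum_{i=0}^{h-1} \iota_i(u') \quad\text{and}\quad \tbf=\log_{\LT}(\ubf)=\sum_{i=0}^{h-1} \iota_i(t_\pi'). \]
In these formulas and the next ones, $\oplus$ and $\log_{\LT}$ have their coefficients in $F'$. We have $\phi_q(\tbf)=\pi'\tbf$. The same construction with $\vbar$ in place of $\ubar$ gives a topologically nilpotent element $\vbf \in S \otimes \OO'$. Let $\ell=\log_{\LT}(\vbf) \in S[1/p] \otimes F'$ and $\ell_m=(\pi')^m\ell$. Let $t=\log[\varepsilon]$ be the cyclotomic period.

\begin{prop}\label{periods}
We have
\begin{enumerate}
\item $\Delta_m(\tbf)=\tbf+\ell_m$;
\item $t=c_\pi \Nm(\tbf)$ for some $c_\pi \in \breve F^\times$;
\item $\ebf \ell=\ell$, and the map $\kappa : \ebf(F \otimes F') \to S[1/p]$ given by $\kappa(x)=\Tr(x\ell)$ is injective.
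\end{enumerate}
\end{prop}

\begin{proof}
The map on Witt vectors induced by $\ubar \mapsto \ubar \oplus \vbar$ commutes with $\phi$, so that $\Delta(\ubf)=\ubf \oplus \vbf$. Hence $\Delta_m(\ubf)=\ubf \oplus [(\pi')^m](\vbf)$, and (1) follows by taking logarithms.

The element $\Nm(\tbf)=\prod_i \phi^{-i}(\Nm_{F/F_0}(t_\pi))$ is nonzero and killed by $\theta$, and $\phi$ multiplies it by an element of $F_0$ of valuation $1$. A multiple of it by a unit of $W(\overline{k}_F)$ is thus in $(\mathbf{B}_{\mathrm{cris}}^+)^{\phi=p} \cap \ker\theta=\Qp t$. This gives (2), which is well known.

The image of $\ell$ under the multiplication map $S[1/p] \otimes F' \to S[1/p]$ is $\log_{\LT}(v)=0$, so that $\ebf\ell=\ell$. If $a \in \OO_F^\times$, the automorphism $g_a$ of $S$ given by $\vbar \mapsto [a](\vbar)$ multiplies $\ell$ by $1 \otimes a$. Hence
\begin{equation}\label{equiv}
\Tr((1 \otimes a)x\ell)=g_a(\Tr(x\ell)).
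\end{equation}
The kernel of $x \mapsto \Tr(x\ell)$ on $F \otimes F'$ is therefore an ideal. It kills $\ell$, because the trace form is nondegenerate. The map $S \to \OO_{\Cp}$ induced by $\theta$ sends $\ell$ to $\theta(\tbf) \in \Cp \otimes F'=\Cp^d$. Exactly one coordinate of $\theta(\tbf)$ vanishes, by (2) and because $t$ is a uniformizer of $\mathbf{B}_{\mathrm{dR}}^+$. The kernel thus has dimension at most $1$ over $F$, and is equal to $(1-\ebf)F$.
\end{proof}

\begin{defi}\label{defm}
Let $M=\kappa^{-1}(S)$. It is a lattice of $\ebf(F \otimes F')$ that depends only on $F$ and $\pi$. By \eqref{equiv}, it is stable under $\OO_F \otimes \OO'$.
\end{defi}

\begin{lemm}\label{unram}
If $F/\Qp$ is unramified, then $M=\oplus_{i=1}^{h-1} \OO_F \ebf_i$.
\end{lemm}

\begin{proof}
Take $1 \leq i \leq h-1$ and identify $\ebf_i(S \otimes \OO')$ with $S$. Then $\kappa(\ebf_i)=\log_{\LT}(v_i)$, where $v_i=\ebf_i\vbf$ lifts $\vbar^{1/p^i}$. We have $v_i^{p^i} \in pS$ and $q-2 \geq p^i$, so that $v_i^{q-1} \in pv_iS$. The product formula for $\log_{\LT}$ shows that $\kappa(\ebf_i)$ is $v_i$ times a unit of $S$. It therefore belongs to $S$ and not to $pS$.
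\end{proof}

\section{Lubin-Tate $(\phi,\Gamma)$-modules}
\label{ltmod}

Let $T$ be an $\OO_F$-representation of $G_K$ of rank $N \geq 1$, with a fixed basis. Let $\dfont(T)=(\afont \otimes_{\OO_F} T)^{H_K}$. By theorem 1.6 of \cite{KR09}, $\dfont$ is an equivalence onto the category of free \'etale $(\phi_q,\Gamma_K)$-modules over $\afont_K$, and $\afont \otimes_{\afont_K} \dfont(T)=\afont \otimes_{\OO_F} T$. We view the elements of $\at \otimes_{\OO_F} T$ as column vectors. A basis of $\dfont(T)$ is then a matrix $X \in \GL_N(\afont)$, and $\Mat(\phi_q)=X^{-1}\phi_q(X)$. In this section, the implied constants depend only on $F$, $\pi$ and $K$.

\begin{defi}\label{defht}
Let $\dfont_n^+$ be the intersection of $\dfont(T)/p^n$ and $\at^+ \otimes T/p^n$ in $\at \otimes T/p^n$. Let $\hgt_n(T)$ be the smallest integer $k \geq 0$ such that $u^k \cdot T/p^n \subset \at^+ \cdot \dfont_n^+$.
\end{defi}

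The following lemma is a standard case of almost \'etale descent.

\begin{lemm}\label{perfbasis}
The $\at_K$-module $(\at \otimes T)^{H_K}$ has a basis $\Ut$ such that $w_n(\Ut) \leq 1$ for all $n$, and such that the entries of $\Ut^{-1} \bmod \pi$ have valuation $\geq -1$. We have $w_n(\Ut^{-1}) \leq \O(n)$.
\end{lemm}

\begin{proof}
Applying a large power of $\phi_q^{-1}$ to any basis modulo $\pi$, we get a basis whose matrix and inverse matrix have entries of valuation $\geq -1/2$. Suppose that it has been lifted to $([\ubar^{-c}]\at^+ \otimes T/\pi^k)^{H_K}$. Let $E/K$ be a finite Galois extension that trivializes $T/\pi^{k+1}$, and lift the entries to $[\ubar^{-c}]\at_E^+$. The obstruction to invariance modulo $\pi^{k+1}$ is a cocycle of $H_K/H_E$ with values in $\ubar^{-c}\et_E^+ \otimes T/\pi$. Since $\et_E$ is perfect, it has elements of trace $1$ over $\et_K$ with valuation arbitrarily close to $0$. We can therefore correct the lift while increasing $c \in \ZZ[1/p]$ by as little as we wish. The limit is $\Ut$, and the last assertion follows from lemma \ref{growth}.
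\end{proof}

\begin{prop}\label{descent}
Let $\Ut$ be as in lemma \ref{perfbasis}.
\begin{enumerate}
\item There is a basis $X$ of $\dfont(T)$ such that $w_n(X) \leq w_n(\Delta(\Ut))$ for all $n$, and such that the entries of $X^{-1} \bmod \pi$ have valuation $\geq -1$.
\item Every basis $X$ of $\dfont(T)$ satisfies $\ord(\Mat(\phi_q)) \geq q \cdot \ord(X) \geq q \cdot \ord(\Delta(\Ut))$.
\item We have $\hgt_n(T)=w_n(\Delta(\Ut))+\O(n)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be any basis of $\dfont(T)$, and write $\Ut=XB$ with $B \in \GL_N(\at_K)$. The columns of $X_j=X\pr_j(B)$ belong to $\dfont(T)$, and
\[ \Ut=\sum_j X_j[\ubar^j], \qquad \Delta(\Ut)=X\Delta(B)=\sum_j X_jb_j. \]
By lemma \ref{orth}, $w_n(\Delta(\Ut))=\max_j w_n(X_j)$.

The columns of the $X_j$ generate a lattice of $\dfont(T)/\pi$ over the discrete valuation ring of $\afont_K/\pi$. Choose $N$ of them that give a basis of this lattice. They form a basis $X'$ of $\dfont(T)$, and $(X')^{-1}\Ut \bmod \pi$ has entries in $\et^+$. This proves (1).

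Let $P=\Mat(\phi_q)$. The equation $\phi_q(X)=XP$ gives $(q-1)w_n(X) \leq w_n(P)$. If $\ord(P)$ is finite, then so is $\ord(X)$, and the inequality $q \cdot \ord(X) \leq \max(\ord(X),\ord(P))$ gives $q \cdot \ord(X) \leq \ord(P)$. By proposition \ref{deltacont}, $\ord(\Delta(B)) \leq \ord(B) \leq \ord(X)$, so that $\ord(\Delta(\Ut)) \leq \ord(X)$. This proves (2).

For (3), note that $\dfont_n^+$ contains a basis of $\dfont(T)/p^n$, so that $\at^+ \cdot \dfont_n^+$ is open. If $k \geq w_n(\Delta(\Ut))+en$, then $\dfont_n^+$ contains the columns of the $u^kX_j$, and hence $\at^+ \cdot \dfont_n^+$ contains those of $u^k\Ut$. Since $w_n(\Ut^{-1}) \leq \O(n)$, we get $\hgt_n(T) \leq w_n(\Delta(\Ut))+\O(n)$.

Conversely, let $k=\hgt_n(T)+en+1$. Modulo $p^n$, each column of $u^k\Ut$ is a finite sum $\sum_i \alpha_iy_i$ with $\alpha_i \in \at^+$ and $y_i \in \dfont_n^+$. We can assume that $\alpha_i \in \at_E^+$ for a finite Galois extension $E/K$. Indeed, if we approximate the $\alpha_i$ by such elements, the error is small and fixed by $H_E$, so its coordinates in a basis contained in $\dfont_n^+$ lie in $\at_E^+$. Using $\phi_q^{-1}$, we find an element of $\at_E$ of trace $1$ over $\at_K$ with $w_n(\cdot) \leq 1$. Multiplying by it and taking traces, we reduce to the case where $\alpha_i \in \at_K$ and $w_n(\alpha_i) \leq 1$. The corresponding column of $u^k\Delta(\Ut)$ is $\sum_i \Delta(\alpha_i)y_i$, and proposition \ref{deltacont} gives $w_n(\Delta(\Ut)) \leq k+\O(n)$.
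\end{proof}

\section{The Sen operator}
\label{sen}

We identify $F'$ with the subfield $F$ of $\Cp$. This makes $\End_F(V) \otimes_{\Qp} \Cp$ into an algebra over $F \otimes F'$, and the operator $\Theta^*$ of the introduction is $\ebf\Theta$. Let $\calL=\End_{\OO_F}(T) \otimes_{\OO_F} M$ and $\calL_i=\ebf_i\calL$. These are free $\OO'$-modules, and
\[ \ebf (\End_F(V) \otimes_{\Qp} \Cp)=\oplus_{i=0}^{h-1} \calL_i \otimes_{\OO'} \Cp. \]
We endow $\calL_i \otimes_{\OO'} \Cp$ with the norm whose unit ball is $\calL_i \otimes_{\OO'} \OO_{\Cp}$. Let $\beta$ be the function of the introduction, so that $\beta(|\pi|^{j+y})=q^{-j}(1-y+y/q)$ for $j \in \ZZ$ and $0 \leq y \leq 1$. We have $x^d \leq \beta(x) \leq qx^d$.

\begin{defi}\label{deflam}
Let $\delta_i$ be the distance from $\ebf_i\ebf\Theta$ to $\calL_i[1/p]$, and let
\[ \lambda(T)=\max_{0 \leq i \leq h-1} p^{-i}\beta(\delta_i). \]
We also write $\delta=\max_i \delta_i$ and $\lambda_n=q^{-1}\lambda(T)p^{dn}$.
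\end{defi}

We have $q^{-1}\delta^d \leq \lambda(T) \leq q\delta^d$. If $F/\Qp$ is unramified, lemma \ref{unram} gives the formula of the introduction.

\begin{rema}\label{tate}
Let $T$ be the Tate module of $\mathbf{G}_m/p^{\ZZ}$, tensored with $\OO_F$. Every $\Theta_\tau$ has the matrix $\left(\begin{smallmatrix} 1 & \alpha \\ 0 & 0 \end{smallmatrix}\right)$, where $\alpha=\theta(t^{-1}\log([\tilde p]/p))$. The element $\alpha$ is not algebraic, since the Kummer class of $p$ does not vanish on any open subgroup. Hence $\lambda(T)>0$ whenever $F \neq \Qp$. We have $\val_p(\alpha)=-1-1/(p-1)$. If $p \neq 2$ and $F \neq \Qp$ is unramified, we get $\lambda(T)=p^{h-1}(1+(q-1)/(p-1))$.
\end{rema}

We now explain where $\beta$ comes from. Let $\omega=\theta(t_\pi/\xi)$ and $u_1=\phi_q^{-1}(u)$. We have $\theta(t_\pi/u)=1$ and $u=u_1(\pi+u_1^{q-1})$. The unit $(\pi+u_1^{q-1})/\xi$ of $\at^+$ maps to $1$ in $W_F(\overline{k}_F)$, and $\theta(u_1)^{q-1}=-\pi$. Therefore
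\begin{equation}\label{omega}
|\omega^{q-1}/\pi+1|<1.
\end{equation}
If $\alpha \in \Cp^\times$, write $\alpha/\omega=\pi^k\theta([c])$ with $k \in \ZZ$ and $0 \leq \val(c)<\val(\tilde\pi)$. Let
\[ x(\alpha)=\pi^k[c]/\xi \in \at[1/p], \]
and let $x(0)=0$. We have $\theta(t_\pi x(\alpha))=\alpha$.

\begin{lemm}\label{scalar}
Assume that $|\alpha-a| \geq |\alpha|>0$ for all $a \in F$, and take $m_1 \geq -k$. If $m \geq m_1$, then $w_n((\pi\phi_q)^mx(\alpha)) \leq q^{en-1}\beta(|\alpha|)$. If $en \geq m_1+k+2$, then
\[ w_n\Big(\sum_{m \geq m_1} (\pi\phi_q)^mx(\alpha)\Big)=q^{en-1}\beta(|\alpha|). \]
\end{lemm}

\begin{proof}
Let $\nu=\val(c)/\val(\tilde\pi) \in [0;1[$. Then $|\alpha|=|\pi|^{k+y}$ with $y=\nu+1/(q-1) \in \, ]0;2[$. We have
\[ (\pi\phi_q)^mx(\alpha)=-\sum_{i \geq 0} \pi^{m+k+i}[c/\tilde\pi^{i+1}]^{q^m}. \]
If $l=m+k+i$, the term of index $(m,i)$ has a pole of order $q^{l-k}f(i)$, where
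\[ f(i)=(1-1/q) \, q^{-i}(i+1-\nu). \]
The function $f$ is strictly decreasing for $i \geq 1$, and
\[ f(0)=1-(1-1/q)y, \qquad f(1)=q^{-1}(1-(1-1/q)(y-1)). \]
We have $f(0)>f(1)$ if $y<1$, and $f(0)<f(1)$ if $y>1$. In all cases, $q^{-k}\max_i f(i)=\beta(|\alpha|)$. Only the terms with $l \leq en-1$ survive modulo $p^n$, and this gives the upper bound.

If $en \geq m_1+k+2$, the two terms with $l=en-1$ and $i \in \{0,1\}$ occur in the sum, and all other terms have a smaller pole than the bound. This settles the case $y \neq 1$. If $y=1$, we need to check that these two terms do not cancel, which means that $1+c^{q-1}/\tilde\pi^{q-2}$ is a unit of $\et^+$. Let $\alpha_0=\alpha/\pi^{k+1}$, which is a unit. We have $\theta([c^{q-1}/\tilde\pi^{q-2}])=\alpha_0^{q-1}\pi/\omega^{q-1}$, which is congruent to $-\alpha_0^{q-1}$ by \eqref{omega}. The assumption on $\alpha$ says that the residue class of $\alpha_0$ is not in $k_F$, so that $1-\alpha_0^{q-1}$ is a unit.
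\end{proof}

Take $n_0 \geq 1$ and a rational number $r$ such that
\begin{equation}\label{radius}
q^{n_0-1}<r/\val(\tilde\pi^e)<pq^{n_0-1},
\end{equation}
and let $s=qr$ and $I=[r;s]$. The elements $t$ and $\tbf$ are units of $\calB^r$ and of $\calB^s$. In $\calB^I$, the element $\tbf$ is a unit times $\sum_i \iota_i(\phi_q^{n_0}(\xi'))$. Consequently, $\tbf$ generates the kernel of the continuous homomorphism
\[ \ev : \calB^I(\End_{\OO_F}(T) \otimes \OO') \to \End_F(V) \otimes_{\Qp} \Cp \]
that is linear over $\End_F(V) \otimes F'$ and is given by $\theta \circ \phi^{i-hn_0}$ on the factor cut out by $\ebf_i$.

Choose a basis $\{l_{ij}\}_j$ of $\calL_i$ over $\OO'$, and approximate each coordinate of $\ebf\Theta$ by a closest element of $F'$. This gives $a \in \calL[1/p]$ such that $\ebf\Theta-a=\sum_{i,j} \alpha_{ij}l_{ij}$, where $\max_j |\alpha_{ij}|=\delta_i$ and the nonzero $\alpha_{ij}$ satisfy the assumption of lemma \ref{scalar}. We view the $x(\alpha_{ij})$ as having coefficients in $F'$, and let
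\[ \xbf=\sum_{i,j} \iota_i\big((\pi'\phi_q)^{n_0}x(\alpha_{ij})\big) \, l_{ij}, \qquad x_m=\Tr(\ell_m\xbf). \]
The element $\tbf\xbf$ belongs to $\calB^I$, so that $x_m$ makes sense in $\calB^r(\M_N(S))$ and in $\calB^s(\M_N(S))$. By construction,
\begin{equation}\label{princ}
\ev(\tbf\xbf)=\ebf\Theta-a=\O(\delta), \qquad \tbf\xbf=\O(\delta), \qquad x_m=\O(\delta|\pi|^m),
\end{equation}
where the estimates are on norms, and the implied constants depend only on $F$, $\pi$ and $I$.

\begin{prop}\label{model}
The element $x_m$ is positive in $\calB^r$. Take $m_0$ such that $\delta|\pi|^{m_0} \leq |p\omega|$. If $m \geq m_0$, the image of $x_m$ in $\calB^s$ belongs to $p\calA^s$ and satisfies $w_n(\phi_q^m(x_m)) \leq \lambda_n$ for all $n$. If $\lambda_n \geq q^{m_0+n_0+1}$, then
\[ w_n\Big(\sum_{m \geq m_0} \phi_q^m(x_m)\Big)=\lambda_n. \]
\end{prop}

\begin{proof}
After applying $\iota_i \circ \phi_q^{n_0}$, the expansion $1/\xi=\sum_{j \geq 0} [\tilde\pi]^j/\pi^{j+1}$ converges in $\calB^r$, which gives the first assertion. In $\calB^s$, it is the expansion used in lemma \ref{scalar} that converges. The condition on $m_0$ ensures that $m_0+k \geq e$ for each nonzero $\alpha_{ij}$, so that $x_m \in p\calA^s$. We have
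\[ \phi_q^m(x_m)=\kappa\Big(\sum_{i,j} \iota_i\big((\pi'\phi_q)^{m+n_0}x(\alpha_{ij})\big) \, l_{ij}\Big). \]
By the definition of $M$, the map $\kappa : \calL \to \M_N(S)$ is injective with torsion-free cokernel. Hence $w_n(\kappa(\sum \iota_i(y_{ij})l_{ij}))=\max_{i,j} p^{-i}w_n(y_{ij})$ for all $y_{ij} \in \calA(\OO')$. We conclude by lemma \ref{scalar} with $m_1=m_0+n_0$. Indeed, for an index $(i,j)$ at which $\lambda(T)$ is attained, we have $\lambda_n \leq q^{en-1-k}$, so that $\lambda_n \geq q^{m_1+1}$ implies $en \geq m_1+k+2$.
\end{proof}

\section{Cyclotomic $(\phi,\Gamma)$-modules}
\label{cyclo}

Let $L/K$ be a finite Galois extension such that $G_L$ acts trivially on $T/12pT$. From now on, a \emph{constant} is a number that depends only on $F$, $\pi$, $K$ and $L$, and $x=\O(\epsilon)$ means that the norm of $x$ is at most a constant times $\epsilon$. In particular, constants do not depend on the rank of $T$.

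Let $\afont_{\cyc}$ be the ring of coefficients of the cyclotomic $(\phi,\Gamma)$-modules of $L$, tensored with $\OO_F$ over $\OO_{F_0}$. Let $\breve L=L\breve F$. By local class field theory, $H_{\breve L}$ fixes $\mu_{p^\infty}$, so that $\afont_{\cyc} \subset \at_{\breve L}$. The ring $\at$ is a direct factor of $\OO_F \otimes_{\Zp} W(\et)$. Let $\dfont_{\cyc}(T) \subset \at \otimes_{\OO_F} T$ be the corresponding factor of the cyclotomic $(\phi,\Gamma)$-module of $T{\mid_{G_L}}$. It is a free $\afont_{\cyc}$-module, with actions of $\phi_q$ and of $\Gamma_{\cyc}=\mathrm{Gal}(L(\mu_{p^\infty})/L)$. We use the following form of the theorem of Cherbonnier and Colmez.

\begin{theo}\label{cc}
There is a constant $r_0$ with the following property. If $T$ is any $\OO_F$-representation of $G_L$ that is trivial modulo $12p$, then $\dfont_{\cyc}(T)$ has a basis $U$ such that $U^{\pm 1} \in \calA^{r_0}$ and $|U^{\pm 1}|_{r_0} \leq 1$, and in which $|\Mat(\gamma)-1|_{r_0}<1$ for all $\gamma \in \Gamma_{\cyc}$.
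\end{theo}

\begin{proof}
Apply $\phi^{n(L)}$ to the basis given by proposition 4.2.8 of \cite{BC08}; see also theorem 4.2.9 there. The integer $n(L)$ comes from the Tate-Sen axioms for $L$ and does not depend on $T$.
\end{proof}

We fix a large constant $r$ that satisfies \eqref{radius}, with $r>qr_0$ and $r>C_{\breve L}$. Let $\calR$ be the closure of $(\afont_{\cyc} \cap \calA^r)[1/p]$ in $\calB^I$. It is a ring of functions on a closed annulus. If $r$ is large enough, it has the following standard properties (\S\S 2 and 4 of \cite{Ber02}).
\begin{enumerate}
\item $\calR$ is generated, over the closure of $F[([\varepsilon]-1)^{\pm 1}]$, by a root $y$ of a monic polynomial whose derivative at $y$ is a unit.
\item $\calR/t$ is a finite product of finite extensions of $F$.
\item The derivation $\partial=d/dt$ is bounded for $|\cdot|_r$ and $|\cdot|_s$, and $\partial \circ \phi_q=q \, \phi_q \circ \partial$.
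\item The operator norm of $\gamma-1$ tends to $0$ as $\gamma \to 1$, and $\nabla=\log(\gamma)/\log\chi_{\cyc}(\gamma)$ is equal to $t\partial$.
\end{enumerate}

Let $U$ be as in theorem \ref{cc}, and let $P=U^{-1}\phi_q(U) \in \GL_N(\calR)$. Let $\dfont^I(T)$ be the $\calR$-module generated by the columns of $U$, and let $G \in \M_N(\calR)$ be the matrix of $\nabla$ on it. Since $\nabla$ commutes with $\phi_q$, we have in $\calB^s$
\begin{equation}\label{commut}
\nabla(P)+GP=P\phi_q(G).
\end{equation}

\begin{lemm}\label{nabla}
We have $G=\O(1)$ and $\ev(UGU^{-1})=\Theta$. In particular, $\delta$, $\lambda(T)$ and $a$ are $\O(1)$.
\end{lemm}

\begin{proof}
In the expansion of $\Mat(\gamma)-1$, the terms with $k=0$ come from the maximal ideal of the cyclotomic field of norms of $L$, which is discretely valued. The other terms have norm at most $p^{r_0/r-1}$ on $I$. There is therefore a constant $c<1$ such that $\gamma-1$ has operator norm at most $c$ on $\dfont^I(T)$, for all $\gamma$ in an open subgroup that does not depend on $T$. This bounds $\nabla$. The map $\theta \circ \phi^{i-hn_0}$ is Galois equivariant and sends the columns of $U$ to a basis of the $\ebf_i$-part of Sen's module of $V$ (\S 5 of \cite{Ber02}). It thus takes $\nabla$ to $\Theta$.
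\end{proof}

The element $a$ need not commute with $G_L$, but it is almost horizontal.

\begin{lemm}\label{horiz}
There exists $B \in \M_N(\calR) \otimes F'$ such that
\[ B-U^{-1}aU=\O(\delta) \quad\text{and}\quad \nabla(B)+GB-BG=\O(\delta). \]
\end{lemm}

\begin{proof}
Let $T_1=\End_{\OO_F}(T) \otimes \OO'$. We need to find $b=UBU^{-1} \in \dfont^I(T_1)$ such that $b-a$ and $\nabla(b)$ are $\O(\delta)$. Since $G_L$ fixes $\ebf\Theta$, \eqref{princ} gives $g(a)-a=\O(\delta)$ for all $g \in G_L$. If $\delta=0$, we take $b=a$. Otherwise, choose $\alpha \in p^{\ZZ}$ with $\alpha=\O(\delta)$ such that $g(a)-a \in 12p\alpha T_1$ for all $g$. The lattice
\[ T_2=T_1 \oplus \OO_F \cdot (a/\alpha,1) \subset T_1[1/p] \oplus F \]
is stable under $G_L$ and trivial modulo $12p$. Let $U_2$ be its basis given by theorem \ref{cc}. The last row of $U_2$, which corresponds to the map $T_2 \to \OO_F$, has entries in $\afont_{\cyc}$. Since $U_2 \bmod \pi$ is invertible over $\et^+$, one of these entries, say $f$, reduces to a unit $\overline{f}$ of $\et^+$. As $r>r_0$, the element $f/[\overline{f}]-1$ is topologically nilpotent and of norm $\leq 1$ on $I$. Hence $f^{-1} \in \calR$ and $|f^{-1}|_I \leq 1$.

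Dividing the corresponding column by $f$, we get an element $(b/\alpha,1)$ of $\dfont^I(T_2)$, whose coordinates in a basis of $T_2$ are $\O(1)$. This means that $(b-a)/\alpha=\O(1)$. By lemma \ref{nabla} applied to $T_2$, we also have $\nabla(b)/\alpha=\O(1)$.
\end{proof}

Let $\mathfrak{a}$ be the kernel of $\ev$ on $\calR \otimes F'$. It contains $t$, and hence has finite codimension. By \eqref{princ} and the two lemmas, $\ev(\ebf(G-B))=\O(\delta)$. There is therefore a matrix
\begin{equation}\label{defq}
Q \in \M_N(\mathfrak{a}) \quad\text{such that}\quad \ebf(G-B)=Q+\O(\delta).
\end{equation}

\section{Parallel transport}
\label{transp}

In this section, we integrate the connection along the segment that joins $\tbf$ to $\Delta_m(\tbf)$, and isolate the singular part of the result (proposition \ref{transport}). Let $\calB=\calB^r \times \calB^s$, which contains $\calB^I$ isometrically. The coefficients are $\M_N(S)$ or $\M_N(S) \otimes \OO'$. An identity that involves $\phi_q$ is an identity in $\calB^s$, with $\phi_q$ applied to the component in $\calB^r$.

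Let $z$ be a variable, and write $\dot f$ for $df/dz$. Given $m$, we endow power series over $\calB$ with the norm
\[ \Big\| \sum_k f_kz^k \Big\|=\sup_k |f_k| \cdot (\eta|\pi|^{-m})^k, \]
where $\eta>0$ is a small constant that we may decrease finitely many times. We have $z\ell_m=\O(\eta)$. Since $\val_p(k!) \leq k-1$ for $k \geq 1$, the following two statements hold if we divide $\eta$ by $p$ in their conclusions.
\begin{itemize}
\item If $\|z\dot f\| \leq \epsilon$, then $\|f-f(0)\| \leq \epsilon$.
\item If $\|z\Omega\| \leq 1$, the solution of $\dot H=H\Omega$ with $H(0)=1$ satisfies $\|H-1\|<1$.
\end{itemize}

Let $\tbf_z=\tbf+z\ell_m$ and $t_z=c_\pi\Nm(\tbf_z)$. If $\eta$ is small, both have an inverse that is $\O(1)$. If $f$ is in $\calR$, or in its closure in $\calB^r$ or $\calB^s$, let
\[ f_z=\sum_{k \geq 0} \partial^k(f) \frac{(t_z-t)^k}{k!}. \]
The map $f \mapsto f_z$ is a ring homomorphism, and $\|f_z\| \leq |f|$ if $\eta$ is small. We extend it to matrices and $F'$-linearly. For a series $X$, let
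\[ \langle X \rangle=\Tr(X\ell_m/\tbf_z). \]
We have $\langle X \rangle=\langle \ebf X \rangle$ by proposition \ref{periods}, and $z\langle X \rangle=\O(\eta\|X\|)$. Since $\dot t_z/t_z=\langle 1 \rangle$, the derivative of $f_z$ is $(\nabla f)_z \langle 1 \rangle$.

\begin{lemm}\label{taylor}
If $m$ is larger than a constant, then $\Delta_m(f)$ is the value of $f_z$ at $z=1$, for all $f \in \calR$.
\end{lemm}

\begin{proof}
Both sides are continuous $F$-algebra homomorphisms $\calR \to \calB^I(S)$. Both tend pointwise to the inclusion as $m \to +\infty$, the first one by proposition \ref{deltacont}. The element $\Delta_m([\varepsilon])/[\varepsilon]$ tends to $1$, and its logarithm is $\Delta_m(t)-t$. By proposition \ref{periods}, this is the value of $t_z-t$ at $z=1$. For $m$ large, both maps therefore send $[\varepsilon]$ to $[\varepsilon]\exp(\Delta_m(t)-t)$. They then send the generator $y$ of $\calR$ to two roots of the same polynomial. These roots tend to $y$, where the derivative is a unit, so they are equal for $m$ large. None of this involves $T$.
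\end{proof}

\begin{lemm}\label{divide}
If $f \in \mathfrak{a}$, then the coefficients of $f_z/\tbf_z$ belong to $\calB^I$.
\end{lemm}

\begin{proof}
The ring $(\calR \otimes F')/t$ is a product of fields, so there exists $g \in 1+\mathfrak{a}$ such that $g\mathfrak{a} \subset (t)$. Write $g=1+g_1\tbf$ with $g_1 \in \calB^I$. The series $g_z-g_1\tbf_z$ has constant term $1$, so it is a unit of $\calB^I\dcroc{z}$. We have $f_z \cdot (g_z-g_1\tbf_z)=t_z \cdot (fg/t)_z-f_zg_1\tbf_z$, and $\tbf_z$ divides its norm $t_z/c_\pi$.
\end{proof}

Let $Y_m=U\Delta_m(P)\phi_q(U)^{-1}$. It is an invertible element of $\calA^s(\M_N(S))$.

\begin{prop}\label{transport}
If $m$ is larger than a constant, there exist $\Xi_m \in \calB$ and $\Xi_m^0 \in \calB^I$, with coefficients in $\M_N(S)$, such that
\begin{enumerate}
\item $\Xi_mY_m=\phi_q(\Xi_{m+1})$;
\item $\Xi_m^0=1+\O(|\pi|^m)$ and $\Xi_m=\Xi_m^0+x_m+\O(\delta|\pi|^{2m})$.
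\end{enumerate}
\end{prop}

\begin{proof}
Let $H_0$, $H_1$ and $H_2$ be the series with constant term $1$ such that
\[ \dot H_0=H_0\langle Q_z \rangle, \qquad \dot H_1=H_1\langle G_z \rangle, \qquad \dot H_2=-H_2\langle a \rangle. \]
Since $Q$, $G$ and $a$ are $\O(1)$, we can assume that $\|H_i-1\|<1$. By lemma \ref{divide}, $H_0$ has coefficients in $\calB^I$. Let
\[ H=U^{-1}H_2UH_1 \quad\text{and}\quad \Xi_m=UH(1)U^{-1}. \]

We first prove (1), and indicate the dependence on $m$ by a superscript. Since $\phi_q(\tbf)=\pi'\tbf$, the map $\phi_q$ takes $\ell_{m+1}/\tbf_z^{(m+1)}$ to $\ell_m/\tbf_z^{(m)}$, and $t_z^{(m+1)}$ to $qt_z^{(m)}$. It therefore takes $H_2^{(m+1)}$ to $H_2^{(m)}$, and $f_z^{(m+1)}$ to $\phi_q(f)_z^{(m)}$. By \eqref{commut}, both $H_1^{(m)}P_z^{(m)}$ and $P\phi_q(H_1^{(m+1)})$ are solutions of $\dot X=X\langle \phi_q(G)_z \rangle^{(m)}$ with constant term $P$, so they are equal. Since $UP=\phi_q(U)$, we get
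\[ H^{(m)}P_z^{(m)}=P\phi_q(H^{(m+1)}). \]
Taking $z=1$ and using lemma \ref{taylor} gives (1).

We now prove (2). The derivative of $H_1B_zH_1^{-1}$ is $H_1(\nabla(B)+GB-BG)_zH_1^{-1}\langle 1 \rangle$. By lemma \ref{horiz}, this implies that $H_1B_zH_1^{-1}=B+\O(\delta)=U^{-1}aU+\O(\delta)$. On the other hand,
\[ \dot H=H\langle G_z-H_1^{-1}U^{-1}aUH_1 \rangle. \]
By \eqref{defq}, we thus have $\dot H=H(\langle Q_z \rangle+\Omega)$, where
\[ \Omega=\langle \ebf G_z-H_1^{-1}U^{-1}aUH_1-Q_z \rangle \quad\text{satisfies}\quad z\Omega=\O(\delta). \]
The derivative of $HH_0^{-1}$ is $H\Omega H_0^{-1}$, so that $H-H_0=\O(\delta)$. The coefficient of $z^k$ in $H-H_0$ is therefore $\O(\delta(|\pi|^m/\eta)^k)$. It is $0$ for $k=0$ and $\Omega(0)$ for $k=1$. Hence
\[ \Xi_m=UH_0(1)U^{-1}+\Tr(\ell_mX/\tbf)+\O(\delta|\pi|^{2m}), \]
where $X=U(\ebf G-Q)U^{-1}-a$. The matrix $X$ belongs to $\calB^I$ and is $\O(\delta)$, and $\ev(X)=\ebf\Theta-a$ by lemma \ref{nabla}. By \eqref{princ}, $X/\tbf-\xbf$ belongs to $\calB^I$. It is $\O(\delta)$, because this can be checked in $\calB$, where $\tbf$ is a unit. We can then take
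\[ \Xi_m^0=UH_0(1)U^{-1}+\Tr(\ell_m(X/\tbf-\xbf)). \qedhere \]
\end{proof}

\section{Poles of Lubin-Tate $(\phi,\Gamma)$-modules}
\label{final}

We can now compute the poles of the descent datum, and deduce the theorems of the introduction.

\begin{theo}\label{main}
If $\Ut$ is as in lemma \ref{perfbasis}, then $w_n(\Delta(\Ut))=\lambda_n+\O(n)$ for $n \geq 1$.
\end{theo}

\begin{proof}
In what follows, $m \geq m_0$, where $m_0$ is a large enough constant. By lemma \ref{birk}, we can write $\Xi_m^0=\Xi_m^+\Xi_m^-$, with $\Xi_m^+$ positive, $\Xi_m^- \in \calA^r$ and $\Xi_m^\pm=1+\O(|\pi|^m)$. The columns of $U$ are fixed by $H_{\breve L}$. Modulo each power of $p$, its entries are thus fixed by an open subgroup of $H_{\breve L}$, and $\Delta_m(U)$ is defined. Let
\[ Z_m=\Delta_m(U)(\Xi_m^-U)^{-1} \in \calA, \qquad \Psi_m=\phi_q(\Xi_{m+1}^-)Y_m^{-1}(\Xi_m^-)^{-1} \in \calA^s. \]
Since $\phi_q(\Delta_{m+1}(U))=\Delta_m(U)\Delta_m(P)$, we have $Z_m=\phi_q(Z_{m+1})\Psi_m$. By proposition \ref{deltacont}, $Z_m \to 1$ weakly, and hence so does $\phi_q^m(Z_m)$. Therefore $\Pi=\phi_q^{m_0}(Z_{m_0})$ is the weak limit
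\begin{equation}\label{product}
\Pi=\lim_{m \to +\infty} \phi_q^m(\Psi_m) \, \phi_q^{m-1}(\Psi_{m-1}) \cdots \phi_q^{m_0}(\Psi_{m_0}).
\end{equation}

We first study $\Psi_m$ in $\calB^s$. By proposition \ref{transport} and \eqref{princ},
\[ \Psi_m=\phi_q\big(\Xi_{m+1}(\Xi_{m+1}^-)^{-1}\big)^{-1} \cdot \Xi_m(\Xi_m^-)^{-1}, \qquad \Xi_m(\Xi_m^-)^{-1}=\Xi_m^++x_m+\O(\delta|\pi|^{2m}). \]
The element $\Xi_{m+1}^++x_{m+1}$ is positive in $\calB^r$ by proposition \ref{model}, and it is $1+\O(|\pi|^m)$. It follows that $\Psi_m=1+\O(|\pi|^m)$, and that $\Psi_m-x_m$ is positive up to $\O(\delta|\pi|^{2m})$. By (2) of lemma \ref{birk},
\[ \Psi_m=1+x_m+y_m^++y_m^-, \]
with $y_m^+ \in \calA^+$, $y_m^- \in p\calA^s$ and $|y_m^-|_s=\O(\delta|\pi|^{2m})$. We have $|y_m^+|_s<1$, so that $y_m^+$ belongs to the ideal $\mathfrak{m}=\{x \in \calA^+ : w_1(x)<0\}$ of $\calA^+$.

We claim that $w_n(\Pi)=\lambda_n+\O(1)$. If $\delta=0$, then $x_m=y_m^-=0$, so that $\Pi \in 1+\mathfrak{m}$ and the claim holds. Suppose now that $\delta>0$, which implies that $d \geq 2$. Let $\calP$ be the set of $x \in p\calA$ such that $w_n(x) \leq \lambda_n$ for all $n$, and let $\calP^\circ$ be the subset where all these inequalities are strict. We have $2\lambda_{n-1}<\lambda_n$, so \eqref{prod} shows that $\calP \cdot \calP$, $\mathfrak{m} \cdot \calP$ and $\calP \cdot \mathfrak{m}$ are contained in $\calP^\circ$. By proposition \ref{model}, $\phi_q^m(x_m) \in \calP$. Since $x \leq p^{dx}$ for all real $x$, we have
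\[ w_n(\phi_q^m(y_m^-)) \leq q^ms \, (n+\log_p|y_m^-|_s) \leq q^ms \, p^{dn}|y_m^-|_s^d=\O(q^{-m}\delta^dp^{dn}). \]
As $\lambda_n \geq q^{-2}\delta^dp^{dn}$, this shows that $\phi_q^m(y_m^-) \in \calP^\circ$ if $m_0$ is large enough. The group $\mathfrak{m}+\calP^\circ$ is weakly closed, being defined by the conditions $w_1(x)<0$ and $w_n(x)<\lambda_n$ for all $n$. Expanding \eqref{product}, we get
\[ \Pi \equiv 1+\sum_{m \geq m_0} \phi_q^m(x_m) \mod \mathfrak{m}+\calP^\circ. \]
By proposition \ref{model}, we have $0 \leq w_n(\Pi) \leq \lambda_n$ for all $n$, and $w_n(\Pi)=\lambda_n$ as soon as $\lambda_n \geq q^{m_0+n_0+1}$. This proves the claim.

Finally, $\Ut$ and $\phi_q^{m_0}(U)$ are two bases of $(\at \otimes T)^{H_{\breve L}}$. Hence $\Ut=\phi_q^{m_0}(U)A$, with $A \in \GL_N(\at_{\breve L})$ and $w_n(A^{\pm 1}) \leq \O(n)$. We have
\[ \Delta(\Ut)=\phi_q^{m_0}(\Delta_{m_0}(U)) \, \Delta(A)=\Pi \cdot \phi_q^{m_0}(\Xi_{m_0}^-U) \cdot \Delta(A). \]
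The last two factors and their inverses satisfy $w_n(\cdot) \leq \O(n)$, by proposition \ref{deltacont} in the case of $\Delta(A)$. The theorem now follows from \eqref{prod}.
\end{proof}

\begin{proof}[Proof of theorems A and B]
Let $X$ be the basis given by (1) of proposition \ref{descent}. By theorem \ref{main}, $w_n(X) \leq \lambda_n+\O(n)$. Since $\lambda(T)=\O(1)$ by lemma \ref{nabla}, lemma \ref{growth} gives the same bound for $X^{-1}$. We have $\Mat(\phi_q)=X^{-1}\phi_q(X)$. If $g \in G_K$ acts on $T$ by the matrix $\rho(g)$, then $\Mat(g)=X^{-1}\rho(g)g(X)$. Item (1) of theorem A now follows from lemma \ref{growth}. Theorem \ref{main} also gives $\ord(\Delta(\Ut))=q^{-1}\lambda(T)$, so that item (2) of theorem A follows from (2) of proposition \ref{descent}. Theorem B follows from (3) of proposition \ref{descent}.
\end{proof}

\begin{proof}[Proof of theorem C]
Condition (3) says that $\lambda(T)=0$. It is clear that (1) implies (2). Item (2) of theorem A shows that (2) implies (3). If (3) holds, then item (1) of theorem A provides a basis in which $\Mat(\phi_q)^{\pm 1}$ and the $\Mat(g)$ have entries in $\afont_K \cap \calA^{2C}$, which gives (1). Finally, $K$ has only finitely many extensions of a given degree, so that one field $L$ works for all $T$ of a given rank.
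\end{proof}

\begin{proof}[Proof of theorem D]
By lemma \ref{growth}, $\afont_K^{\log}=\{x \in \afont_K : \ord(x)<+\infty\}$ is a discrete valuation ring. It is stable under $\phi_q$ and $\Gamma_K$, and we endow it with the weak topology. We show that extension of scalars to $\afont_K$ is an equivalence on free \'etale $(\phi_q,\Gamma_K)$-modules. It is faithful, and it is essentially surjective by theorem A.

Consider two modules over $\afont_K^{\log}$, giving rise to $\dfont(T_1)$ and $\dfont(T_2)$, and let $X_1$ and $X_2$ be bases of these modules. By (2) of proposition \ref{descent}, $\ord(X_1)$ and $\ord(X_2)$ are finite. A morphism $\dfont(T_1) \to \dfont(T_2)$ comes from a map $f : T_1 \to T_2$, and its matrix is $X_2^{-1}fX_1$. This matrix has entries in $\afont_K^{\log}$ by lemma \ref{growth}, so that the functor is full. The last assertion follows from (2) of theorem A and remark \ref{tate}.
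\end{proof}

\begin{rema}
The coefficient of $p^{dn}$ in theorem B, and in the bound for $\Mat(\phi_q)$ in theorem A, is optimal for every $T$. We have not determined the best value of $C$.
\end{rema}

\end{document}
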